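# Kadison–Singer and the non-stable K-theory of uniform Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every metric space $X$ of bounded geometry we determine the exact connectivity of the stabilizing map $U_d(C_u^*(X))\to U_\infty(C_u^*(X))$. It is a homotopy equivalence for every infinite countable group and every infinite connected graph of bounded degree. We also compute the stable rank of every such uniform Roe algebra: it is $1$, $2$ or $\infty$, as Li and Willett suggested. In the absence of finite-dimensional representations, we prove cancellation and strict comparison for full elements. These results need no amenability, exactness or Baum–Connes hypothesis. The main tool is a version of Kadison–Singer paving for continuous families. As an application, we answer the first part of a question of Kato, Kishimoto and Tsutaya negatively, answer its second part positively for all coarsely embeddable groups, and obtain their expected splitting for every $\mathbb Z^n$.

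## 1. Introduction

Throughout, $X$ is a nonempty metric space of bounded geometry: its closed balls satisfy $\sup_x|B(x,R)|<\infty$ for each $R$. The uniform Roe algebra
$$A=C_u^*(X)$$
is the norm closure of the finite propagation operators on $\ell^2(X)$. We write $U_d(A)$ for the unitary group of $M_d(A)$, and $U_\infty(A)=\varinjlim U_d(A)$. Thus $\pi_iU_\infty(A)=K_{i+1}(A)$.

K-theory describes unitaries and projections only after arbitrarily many degrees of freedom have been added at each point. The basic problem is to decide what it says about $A$ itself.

### Previously known results

- Kato, Kishimoto and Tsutaya [KKT] proved that $U_1(A)\to U_\infty(A)$ is a homotopy equivalence for $X=\mathbb Z^n$, and found the homotopy type for $n=1,2$.
- Manuilov and Troitsky [MT] gave sufficient conditions for $U_1(A)$ to be, or not to be, contractible. They left open the problem of finding a criterion.
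- Li and Willett [LW, Theorem 2.2 and Remark 2.5] proved that $\operatorname{sr}(A)=1$ exactly when $\operatorname{asdim}X=0$. They observed that $\operatorname{sr}(A)=2$ for $\mathbb Z^n$ and $\operatorname{sr}(A)=\infty$ for non-amenable $X$. They asked which values occur and for a geometric characterization.
- Elliott, Li, Niu and Zhang [ELNZ] proved strict comparison when $X$ is an amenable group.
- Guo, Li, Zhang and Zhu [GLZZ] proved that $A$ has nuclear dimension at most one when $X$ has property A.

The usual stability theorems do not cover general $X$. The algebra $A$ contains the compact operators as an ideal, so Jiang's theorem on $\mathcal Z$-stable algebras (see [H]) never applies. It can be non-exact and have infinite stable rank. It is properly infinite when $X$ is non-amenable, but that property alone does not imply even $K_1$-injectivity [PI].

### New results

Put
$$\nu=\lim_{R\to\infty}\ \inf_{x\in X}|B(x,R)|\ \in\ \{1,2,\dots,\infty\}.$$
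We will see that $\nu=\infty$ exactly when $A$ has no nonzero finite-dimensional representation. This holds for all infinite countable groups, all infinite connected graphs of bounded degree, and all expanders.

A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. The unitary groups considered here have CW homotopy type, so weak equivalences between them are homotopy equivalences.

**Theorem A.** *Let $d\ge1$.*

1. *If $\nu=\infty$, then $U_d(D)\to U_\infty(D)$ is a homotopy equivalence for $D=A$, and more generally for every C\*-algebra $D$ with $A\subseteq D\subseteq\mathcal B(\ell^2X)$.*
2. *If $\nu<\infty$, then $U_d(A)\to U_\infty(A)$ is $2d\nu$-connected and is not $(2d\nu+1)$-connected.*

*In particular, for every $X$ we have $\pi_0U_1(A)=K_1(A)$ and $\pi_1U_1(A)=K_0(A)$, and $U_1(A)$ is contractible if and only if $K_*(A)=0$.*

Write $N_R(F)$ for the closed $R$-neighbourhood of $F$. A finite nonempty set $F$ is *$(R,\varepsilon)$-Følner* if $|N_R(F)|\le(1+\varepsilon)|F|$. Following Ma and Wu [MW], $X$ is *ubiquitously amenable* if for all $R,\varepsilon>0$ there is $S$ such that every ball of radius $S$ contains an $(R,\varepsilon)$-Følner set. The next theorem answers the question of Li and Willett completely.

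**Theorem B.** *For every $X$,*
$$\operatorname{sr}(A)=\begin{cases}1&\text{if }\operatorname{asdim}X=0,\\ 2&\text{if }\operatorname{asdim}X>0\text{ and }X\text{ is ubiquitously amenable},\\ \infty&\text{if }X\text{ is not ubiquitously amenable.}\end{cases}$$

An element is *full* if it lies in no proper closed ideal. Let $T(A)$ be the possibly empty set of tracial states, extended to matrices without normalization. Put $d_\tau(a)=\lim_j\tau(a^{1/j})$. We write $\precsim$ for Cuntz subequivalence and $\sim$ for Murray–von Neumann equivalence.

**Theorem C.** *Suppose $\nu=\infty$, and let $p,q\in M_n(A)$ be full projections.*

1. *If $[p]=[q]$ in $K_0(A)$, then $p\sim q$. If $1-p$ and $1-q$ are also full, then $p$ and $q$ are homotopic through projections in $M_n(A)$.*
2. *If $a,b\in M_n(A)_+$, the element $b$ is full, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.*

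Fullness cannot be dropped. Cancellation fails whenever $\operatorname{asdim}X>0$ [LW], and $T(A)$ may be empty.

Finally, let $X=\Gamma$ be an infinite finitely generated group. Its Roe algebra $\mathcal R$ is the closure of the finite propagation operators on $\ell^2(\Gamma)\otimes H$ with compact entries, where $H=\ell^2(\mathbb N)$. A rank one projection on $H$ gives an inclusion $\iota:A\to\mathcal R$. Question 7.1 of [KKT] asks whether $\iota_d:U_d(A)\to U_d(\mathcal R)$ has a homotopy section, and whether the homotopy groups of its homotopy fibre are rational vector spaces. It was left open there even for $\mathbb Z^3$.

**Theorem D.** *Let $d\ge1$.*

1. *If $\Gamma$ coarsely embeds in Hilbert space, then all homotopy groups of the homotopy fibre of $\iota_d$ are rational vector spaces.*
2. *If moreover $\Gamma$ is the fundamental group of a closed aspherical $n$-manifold, for example $\Gamma=\mathbb Z^n$, then $\iota_d$ has a homotopy section. The groups $V_j=\ker(K_j(A)\to K_j(\mathcal R))$ are rational vector spaces, and*
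$$U_d(A)\simeq{\prod_{i\ge0}}^{\!\circ}K(V_{i+1},i)\times\begin{cases}U&n\text{ even},\\ \mathbb Z\times BU&n\text{ odd}.\end{cases}$$
*Here $U=U_\infty(\mathbb C)$ and $\prod^\circ$ is the weak product.*
3. *If $\Gamma$ is free of rank two, then $\iota_d$ has no homotopy section.*

We do not decide whether part 1 holds for groups that do not coarsely embed in Hilbert space.

### The method

As in Kuiper's theorem [Ku], we straighten a family of unitaries on a subspace by rotating through a second, almost orthogonal subspace. If the subspaces are chosen using finite propagation, they become sparser as the propagation grows. Straightening increases the propagation, so that procedure need not terminate. The theorem of Marcus, Spielman and Srivastava gives subspaces whose density depends only on the *dimension of the parameter space*. Finitely many steps then suffice.

## 2. Selectors for continuous families

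We use the following result [MSS, Theorem 1.4].

> Let $v_1,\dots,v_r$ be independent, finitely supported random vectors in $\mathbb C^N$, with $\sum\mathbb E\,v_iv_i^*\le1$ and $\mathbb E\|v_i\|^2\le\varepsilon$ for each $i$. Then $\|\sum v_iv_i^*\|\le(1+\sqrt\varepsilon)^2$ with positive probability.

It is stated there with $\sum\mathbb E\,v_iv_i^*=1$. The form above follows by adding short deterministic vectors.

Write $[\ell]=\{1,\dots,\ell\}$. For a set $I$ and a function $s:I\to[\ell]$, let $E_s:\ell^2(I)\to\ell^2(I\times[\ell])$ be the isometry $\delta_i\mapsto\delta_{(i,s(i))}$. The following way of using [MSS] to select one vector from each block is known; see Bownik and Londner [BL].

**Lemma 2.1.**

(a) *If $G$ is a positive operator on $\ell^2(I\times[\ell])$ with $\|G\|\le\beta$ and all diagonal entries at most $\alpha$, then some $s$ satisfies*
$$\|E_s^*GE_s\|\le\big(\sqrt\alpha+\sqrt{\beta/\ell}\,\big)^2.$$

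(b) *For every bounded operator $S$ on $\ell^2(I\times[\ell])$ there are $s,s'$ with $\|E_{s'}^*SE_s\|\le\eta_\ell\|S\|$, where $\eta_\ell=(1+\sqrt{2/\ell})^2-1$.*

*Proof.* (a) First let $I$ be finite. Choose the $s(i)$ independently and uniformly, and put $v_i=\sqrt{\ell/\beta}\,G^{1/2}\delta_{(i,s(i))}$. Then
$$\sum\mathbb E\,v_iv_i^*=G/\beta,\qquad \mathbb E\|v_i\|^2\le\ell\alpha/\beta,\qquad \Big\|\sum v_iv_i^*\Big\|=\frac\ell\beta\|E_s^*GE_s\|.$$
So [MSS] gives the bound. For infinite $I$, requiring the bound on a finite subset of $I$ defines a nonempty closed subset of the compact space $[\ell]^I$. These subsets have the finite intersection property, and any $s$ in their intersection works.

(b) Assume $\|S\|=1$. Apply (a) to $G=\begin{pmatrix}1&S^*\\S&1\end{pmatrix}$, with index set $I\sqcup I$, $\alpha=1$ and $\beta=2$. The resulting compression has norm $1+\|E_{s'}^*SE_s\|$. ∎

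**Lemma 2.2.** *For each $k\ge0$ there is an integer $m=m_k$ with the following property. Let $Y$ be any set, and let $(T_t)_{t\in[0,1]^k}$ be a norm-continuous family of contractions on $\ell^2(Y)\otimes\mathbb C^m$. Then there are norm-continuous families of isometries $E_t,F_t\in M_{m\times1}(\ell^\infty(Y))$ such that*
$$\|F_t^*T_tE_t\|\le\tfrac12\qquad\text{for all }t.$$

*Proof.* Put $\varepsilon=2^{-k-2}$. Choose $\ell$ with $3^k\eta_\ell\le\varepsilon$, and let $m=2^k\ell$.

Given the family, choose $N$ such that $\|T_t-T_{t'}\|\le\varepsilon$ whenever $\|t-t'\|_\infty\le1/N$. Let $\Lambda=\{0,1/N,\dots,1\}^k$. Call $v,w\in\Lambda$ *adjacent* if $\|v-w\|_\infty\le1/N$, allowing $v=w$. Give $v$ the colour $Nv\bmod2\in\{0,1\}^k$. Decompose $\mathbb C^m$ into one copy of $\mathbb C^\ell$ for each colour, and let
$$J_v:\ell^2(Y)\otimes\mathbb C^\ell\to\ell^2(Y)\otimes\mathbb C^m$$
be the inclusion corresponding to the colour of $v$.

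Define an operator $S$ on $\bigoplus_{v\in\Lambda}\ell^2(Y)\otimes\mathbb C^\ell$ by $S_{wv}=J_w^*T_vJ_v$ for adjacent $v,w$, and $S_{wv}=0$ otherwise. It is a sum of $3^k$ contractions, one for each value of $w-v$. Apply Lemma 2.1(b) with $I=\Lambda\times Y$, and put
$$\widehat E_v=J_vE_{s(v,\cdot)},\qquad \widehat F_v=J_vE_{s'(v,\cdot)}.$$
These are isometries in $M_{m\times1}(\ell^\infty(Y))$, and $\|\widehat F_w^*T_v\widehat E_v\|\le\varepsilon$ for adjacent $v,w$.

The functions $\varphi_v(t)=\prod_{i=1}^k(1-N|t_i-v_i|)_+$ form a partition of unity. At each $t$, at most $2^k$ of them are nonzero. The corresponding vertices are pairwise adjacent and have distinct colours. Hence
$$E_t=\sum_v\varphi_v(t)^{1/2}\widehat E_v,\qquad F_t=\sum_v\varphi_v(t)^{1/2}\widehat F_v$$
are isometries, and
$$\|F_t^*T_tE_t\|\le2\varepsilon\Big(\sum_v\varphi_v(t)^{1/2}\Big)^2\le2^{k+1}\varepsilon=\tfrac12.\qquad∎$$

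The same $m_k$ works for cubes of smaller dimension. It does not depend on the modulus of continuity of the family.

## 3. The stabilization step

Let $D$ be any C\*-algebra with $\ell^\infty(X)\subseteq D\subseteq\mathcal B(\ell^2X)$. For a projection $p\in M_n(D)$, let $U(p)$ be the unitary group of $pM_n(D)p$. Write $m\cdot e$ for the direct sum of $m$ copies of $e$, and $\chi_Y$ for the projection onto $\ell^2(Y)$.

**Proposition 3.1.** *Let $Y\subseteq X$ and $e=\chi_Y$, and let $p,q\in M_n(D)$ be projections.*

(a) *If $m_k\cdot e\precsim p$, then the map $U(p)\to U(p\oplus e)$, $u\mapsto u\oplus e$, is $k$-connected.*

(b) *If $m_0\cdot e\precsim p$, $m_0\cdot e\precsim q$ and $p\oplus e\sim q\oplus e$, then $p\sim q$.*

*Proof.* (a) Put $P=p\oplus e$, and identify $e$ with $0\oplus e$. Let $L$ be the space of all $z\in PM_{n+1}(D)e$ that are bounded below on the range of $e$. The map $z\mapsto z(z^*z)^{-1/2}$, with inverse taken in the corner of $e$, retracts $L$ onto $V=\{z\in L:z^*z=e\}$. We will use the following observation:
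$$x,y\in V,\quad\|y^*x\|\le\tfrac12\quad\Longrightarrow\quad\text{the segment }[x,y]\text{ lies in }L.\tag{3.1}$$
Indeed, $z=(1-s)x+sy$ satisfies $z^*z\ge((1-s)^2+s^2-s(1-s))e\ge e/4$.

If $x,y\in V$ are close, then $yx^*+(P-yy^*)(P-xx^*)$ is invertible in the corner of $P$, and its unitary part carries $x$ to $y$. So the orbit $O=U(P)e$ is open and closed in $V$. The map $u\mapsto ue$ is a fibre bundle $U(P)\to O$ with fibre $U(p)\oplus e$.

It therefore suffices to prove the following claim. *Let $0\le i\le k$, and let $u:[0,1]^i\to U(P)$ be continuous, with $u_te=e$ on the boundary. Then $t\mapsto u_te$ is homotopic in $L$, relative to the boundary, to the constant map $e$.*

Choose a partial isometry $w$ over $D$ with $w^*w=m_k\cdot e$ and $ww^*\le p\oplus0$. Apply Lemma 2.2 to $T_t=w^*u_tw$. The resulting $E_t,F_t$ are matrices over $D$, so we may regard $wE_t,wF_t$ as elements of $V$. Consider the polygonal path
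$$u_te\ \longrightarrow\ u_twE_t\ \longrightarrow\ wF_t\ \longrightarrow\ e.\tag{3.2}$$
The endpoints of the first segment have orthogonal ranges, as do those of the third. For the middle segment we have $\|(wF_t)^*u_twE_t\|\le\frac12$. By (3.1), the path lies in $L$, and it depends continuously on $t$.

Now let $t$ be on the boundary. Then $u_te=e$, so both $u_twE_t$ and $wF_t$ have range orthogonal to $e$. The whole triangle with vertices $e,\ u_twE_t,\ wF_t$ consequently lies in $L$. Thus the loop (3.2) contracts linearly to $e$ inside $L$, continuously in $t$. By the homotopy extension property, (3.2) can be changed into a homotopy relative to the boundary. This proves the claim.

(b) Let $u^*u=p\oplus e$ and $uu^*=q\oplus e$. Choose partial isometries $w,w'$ from $m_0\cdot e$ into $p$ and $q$ respectively. Apply Lemma 2.2 with $k=0$ to $w'^*uw$. The path
$$ue\to uwE\to w'F\to e$$
lies in the space $L$ associated with $q\oplus e$. Hence $ue=u'e$ for some $u'\in U(q\oplus e)$. The partial isometry $u'^*u$ fixes $e$, so it restricts to an equivalence from $p$ to $q$. ∎

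## 4. Proof of Theorem A

Put $X_n=X\times[n]$, so that $M_n(A)$ acts on $\ell^2(X_n)$. Distances between points of these sets are measured in $X$. For $Z\subseteq X_n$ and $F\subseteq X$, let $Z_F$ be the part of $Z$ over $F$.

Write $Y\preceq Z$ if there is an injection $Y\to Z$ moving points a uniformly bounded distance. This implies $\chi_Y\precsim\chi_Z$ over $A$. Write $mY$ for the disjoint union of $m$ copies of $Y$.

A set $Z\subseteq X_n$ is a *net* if there is $S$ such that every point of $X$ is within distance $S$ of $Z$. Bounded geometry then gives a constant $C$ with
$$|F|\le C\,|Z_{N_S(F)}|\qquad\text{for all finite }F\subseteq X.\tag{4.1}$$

**Lemma 4.1.** *Let $Z\subseteq X_n$, and suppose that for some $R$ we have $|Z_{B(x,R)}|\ge m$ for all $x$. Then $X$ has a partition into uniformly bounded cells $Q$ with $|Z_Q|\ge m$. Consequently there is a finite partition $X=Y_1\sqcup\dots\sqcup Y_N$ such that $Y_1$ is a net and $mY_j\preceq Z$ for all $j$.*

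*If $\nu=\infty$ and $Z$ is a net, the hypothesis holds for every $m$.*

*Proof.* Take a maximal set of centres at mutual distances greater than $2R$, and assign each point to a nearest centre. The cell of a centre $x$ lies between $B(x,R)$ and $B(x,2R)$. Enumerate each cell, and let $Y_j$ consist of the $j$-th points of the cells. The last assertion follows from (4.1). ∎

The *$R$-components* of $X$ are the classes of the equivalence relation generated by $d(x,y)\le R$. Let $X^{R,m}$ be the union of the $R$-components with fewer than $m$ points. Every ball of radius $mR$ in the space $X\setminus X^{R,m}$ has at least $m$ points. Lemma 4.1 therefore gives
$$X=X^{R,m}\sqcup Y_1\sqcup\dots\sqcup Y_N,\qquad mY_j\preceq X\setminus X^{R,m}.\tag{4.2}$$

**The case $\nu=\infty$.** Fix $k$, and partition $X=Y_1\sqcup\dots\sqcup Y_N$ with $m_kY_j\preceq X$. Pass from $1_d$ to $1_{d+1}$ by adding the projections $\chi_{Y_j}$ one at a time. By Proposition 3.1(a), each step is $k$-connected on unitary groups. So $U_d(D)\to U_{d+1}(D)$ is $k$-connected for every $k$. This proves part 1.

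**Connectivity for $\nu<\infty$.** Put $k=2d\nu$. It suffices to show that $GL_d(A)\to GL_{d+1}(A)$ is $k$-connected for each $d$. Let $f$ map a cube of dimension at most $k$ into $GL_{d+1}(A)$, and its boundary into $GL_d(A)$. We must deform $f$, as a map of pairs, into $GL_d(A)$.

By piecewise linear approximation, we may assume that all values of $f$ have propagation at most $R$. Enlarge $R$ so that every $R$-ball has at least $\nu$ points. Then $f$ takes values in matrices over
$$\bigoplus_{\nu\le j<m_k}M_j(\ell^\infty(I_j))\ \oplus\ C_u^*(X\setminus X^{R,m_k}),$$
where $I_j$ is the set of $R$-components of size $j$.

On the last summand, (4.2) and Proposition 3.1(a) give the deformation as before. On $M_j(\ell^\infty(I_j))$, approximate the finitely many vertex values of $f$ by functions with finite range. This reduces the problem to finitely many copies of $M_j(\mathbb C)$. There it is solved because $GL_{dj}(\mathbb C)\to GL_{(d+1)j}(\mathbb C)$ is $2dj$-connected and $2dj\ge k$.

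**Sharpness.** We construct \*-homomorphisms $\sigma:M_\nu(\mathbb C)\to A$ and $\rho:A\to M_\nu(\mathbb C)$ with $\rho\sigma=\mathrm{id}$. For finite $X$ this is trivial, so let $X$ be infinite.

Choose $R_0$ such that every $R_0$-ball has at least $\nu$ points. For each integer $j\ge R_0$ there is a ball $F_j=B(x_j,j)$ with exactly $\nu$ points, and then $F_j=B(x_j,R_0)$. These sets are uniformly bounded, and $d(F_j,X\setminus F_j)\to\infty$. After passing to a subsequence they are disjoint. Identify each $\ell^2(F_j)$ with $\mathbb C^\nu$. Let $\sigma$ repeat a matrix on all the $F_j$, and let $\rho(a)$ be the limit of $\chi_{F_j}a\chi_{F_j}$ along a free ultrafilter. The map $\rho$ is multiplicative because each finite propagation operator commutes with all but finitely many $\chi_{F_j}$.

Thus the pair $(U,U(d\nu))$ is a retract of $(U_\infty(A),U_d(A))$. Since $\pi_{2d\nu+1}(U,U(d\nu))=\mathbb Z$, part 2 follows.

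**The final assertions.** The statements about $\pi_0$ and $\pi_1$ hold because $2\nu\ge2$. So contractibility implies $K_*(A)=0$. Conversely, $K_0(A)=0$ rules out the existence of $\rho$ and forces $\nu=\infty$. Part 1 then shows that $K_*(A)=0$ implies contractibility. ∎

This also justifies the interpretation of $\nu$ in the introduction. For finite $\nu$ we have the representation $\rho$. For $\nu=\infty$ and any $m$, the unit is a sum of projections $e$ with $m\cdot e\precsim1$, so every nonzero representation has dimension at least $m$.

## 5. Traces and diagonal projections

Nothing is assumed about $\nu$ in this section. We recall two standard facts.

First, every $\tau\in T(A)$ depends only on the diagonal of its argument. Indeed, let $a$ have propagation at most $R$, and partition $X$ into finitely many sets $Y_i$ whose points are more than $R$ apart. The off-diagonal part of $a$ is $\sum_{i\ne j}\chi_{Y_i}a\chi_{Y_j}$, and each term has trace zero. In particular, for a positive contraction $b\in M_n(A)$ and the set
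$$Z(b,\delta)=\{z\in X_n:b_{zz}\ge\delta\},$$
we have
$$\tau(\chi_{Z(b,\delta)})\ge\tau(b)-n\delta.\tag{5.1}$$

Second, if $F_j$ is $(j,1/j)$-Følner, every weak\* cluster point of the states $a\mapsto|F_j|^{-1}\sum_{x\in F_j}a_{xx}$ is tracial. This follows from the estimate
$$|\operatorname{Tr}(\chi_F[a,b])|\le2\|a\|\|b\|\,|N_R(F)\setminus F|$$
for $a,b$ of propagation at most $R$.

The next lemma is a form of Tarski's theorem.

**Lemma 5.1.** *Let $Y\subseteq X_n$, and let $Z\subseteq X_{n'}$ be a net. If $\tau(\chi_Y)<\tau(\chi_Z)$ for all $\tau\in T(A)$, then $Y\preceq Z$.*

*Proof.* Suppose not. By Hall's theorem for locally finite bipartite graphs, for every $R$ there is a finite nonempty $F\subseteq X$ with $|Z_{N_R(F)}|<|Y_F|$. For $R\ge S$, inequality (4.1) then gives $|N_{R-S}(F)|\le Cn|F|$.

Given $j$, choose $r$ with $(1+1/j)^r>Cn$, and take $R=rj+S$. For some $0\le i<r$ we must have
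$$|N_{(i+1)j}(F)|\le(1+1/j)|N_{ij}(F)|.$$
So $F_j=N_{ij}(F)$ is $(j,1/j)$-Følner. Since $F\subseteq F_j\subseteq N_R(F)$, we have $|Z_{F_j}|<|Y_{F_j}|$. The sets $F_j$ yield a tracial state with $\tau(\chi_Z)\le\tau(\chi_Y)$, a contradiction. ∎

Write $\operatorname{Her}(b)$ for the hereditary subalgebra generated by $b$.

**Lemma 5.2.** *For each $\delta\in(0,1)$ there is an integer $\ell(\delta)$ with the following property. Let $b\in M_n(A)$ be a positive contraction, and suppose $\ell(\delta)Y\preceq Z(b,\delta)$. Then there is a matrix $w=b^{1/2}x$ over $A$ with $w^*w=\chi_Y$. In particular, $\operatorname{Her}(b)$ contains a projection equivalent to $\chi_Y$.*

*Proof.* Choose $\ell=\ell(\delta)$ such that $\theta=(\sqrt{1-\delta}+\ell^{-1/2})^2<1$. Compress $1-b$ to the given copy of $Y\times[\ell]$, and apply Lemma 2.1(a) with $\alpha=1-\delta$ and $\beta=1$. This selects an injection $Y\to X_n$ of bounded displacement. Its partial isometry $v$ is a matrix over $A$ and satisfies $v^*bv\ge(1-\theta)\chi_Y$. Put $w=b^{1/2}v(v^*bv)^{-1/2}$, with the inverse taken in the corner of $\chi_Y$. ∎

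## 6. Proof of Theorem B

By [LW, Theorem 2.2], $\operatorname{sr}(A)=1$ if and only if $\operatorname{asdim}X=0$. Two statements remain.

### Ubiquitous amenability implies $\operatorname{sr}(A)\le2$

We must approximate any $T\in M_{2\times1}(A)$ by columns that are bounded below. We may assume that $T$ has propagation at most $R$. Let $\ell=\ell(1/4)$, and take the partition (4.2) with $m=2\ell+1$. Put
$$e_0=\chi_{X^{R,m}},\qquad e_j=e_{j-1}+\chi_{Y_j},$$
so that $e_N=1$.

The operator $Te_0$ is a direct sum of maps $T_Q:\ell^2(Q)\to\ell^2(Q)^2$ over uniformly bounded components $Q$. Write $T_Q=v_Q|T_Q|$ with $v_Q$ an isometry. Adding $\varepsilon\bigoplus v_Q$, for any $\varepsilon>0$, makes $T$ bounded below on $e_0$. It now suffices to apply the following claim $N$ times.

**Claim.** *If $T\in M_{2\times1}(A)$ is bounded below on $e_{j-1}$, then $T$ is a norm limit of columns bounded below on $e_j$.*

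Write $e=e_{j-1}$ and $f=\chi_{Y_j}$, and fix $\varepsilon>0$. Let $q\in M_2(A)$ be the complement of the range projection of $Te$. Then $\tau(q)=2-\tau(e)$ for all $\tau\in T(A)$. Put
$$S=qTf,\qquad S'=h(SS^*)S,\qquad b=q-g(SS^*),$$
where $g(t)=\min(t/\varepsilon^2,1)$ and $h(t)=(1-\varepsilon/\sqrt t)_+$, with $h(0)=0$. Then
$$\|S-S'\|\le\varepsilon,\qquad 0\le b\le q,\qquad bS'=0.$$
Moreover,
$$\tau(b)=\tau(q)-\tau(g(S^*S))\ge2-\tau(e)-\tau(f)\ge1.$$

By (5.1), the set $Z=Z(b,1/4)$ satisfies $\tau(\chi_Z)\ge\frac12$ for all $\tau$. It is a net. Otherwise there would be arbitrarily large balls with no point of $Z$ over them. By ubiquitous amenability these would contain arbitrarily good Følner sets, giving a tracial state that vanishes on $\chi_Z$.

Since $\ell\tau(f)\le\ell/(2\ell+1)<\frac12$, Lemma 5.1 gives $\ell Y_j\preceq Z$. Lemma 5.2 then gives $w$ with $w^*w=f$, $qw=w$ and $w^*S'=0$. Set
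$$T'=T-S+S'+\varepsilon w.$$
Then $\|T'-T\|\le2\varepsilon$ and $T'e=Te$. For $\xi$ in the range of $e+f$ we have $qT'\xi=(S'+\varepsilon w)f\xi$. Hence
$$\varepsilon\|f\xi\|\le\|T'\xi\|,\qquad\|Te\xi\|\le\|T'\xi\|+\|T'\|\,\|f\xi\|.$$
As $T$ is bounded below on $e$, these inequalities show that $T'$ is bounded below on $e+f$. This proves the claim.

### Otherwise $\operatorname{sr}(A)=\infty$

Suppose $X$ is not ubiquitously amenable. There are $R,\varepsilon>0$ and balls $B(x_j,r_j)$, with $r_j\to\infty$, that contain no $(R,\varepsilon)$-Følner set. Choose an integer $s$ with $(1+\varepsilon)^s\ge2$, and put $R'=sR$. Taking $R$-neighbourhoods $s$ times gives
$$|N_{R'}(F)|\ge2|F|\tag{6.1}$$
for every $F\subseteq B(x_j,r_j-R')$.

If $(x_j)$ has a bounded subsequence, put $\Omega=X$. Otherwise, pass to a subsequence and shrink the radii, keeping $r_j\to\infty$, so that the balls $B(x_j,r_j)$ are disjoint. Then put $\Omega=\bigcup_jB(x_j,r_j-R')$. In either case (6.1) holds for all finite $F\subseteq\Omega$, so $2\Omega\preceq X$ by Hall's theorem.

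Consider
$$J=\{a\in A:\ \lim_j\|a\chi_{B(x_j,r)}\|=0\text{ for every }r\}.$$
This is a closed left ideal. It is stable under right multiplication by finite propagation operators, so it is two-sided. It contains $1-\chi_\Omega$ and does not contain $1$. Thus the nonzero algebra $A/J$ contains two isometries with orthogonal ranges. Such an algebra has infinite stable rank, and stable rank does not increase in quotients [R, Proposition 6.5 and Theorem 4.3]. ∎

## 7. Proof of Theorem C

Assume $\nu=\infty$. Inequalities involving $\tau$ are meant for all $\tau\in T(A)$, and are vacuous if $T(A)$ is empty.

**Lemma 7.1.** *Let $b\in M_n(A)$ be a full positive contraction, and let $\eta>0$. There is a net $Y\subseteq X$ with $\tau(\chi_Y)\le\eta$ such that $\operatorname{Her}(b)$ contains a projection equivalent to $\chi_Y$.*

*Proof.* By fullness there are finitely many finite propagation columns $c_i$ with $\sum c_i^*bc_i\ge\frac12$. Thus $\sum_i\|b^{1/2}c_i\delta_x\|^2\ge\frac12$ for all $x$. Each $c_i\delta_x$ is a combination, with uniformly bounded coefficients, of boundedly many basis vectors within a fixed distance of $x$. Hence $Z(b,\delta)$ is a net for some $\delta\in(0,1)$.

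Take $m\ge\max(\ell(\delta),n/\eta)$. Lemma 4.1 gives a net $Y$ with $mY\preceq Z(b,\delta)$, so $\tau(\chi_Y)\le n/m\le\eta$. Now apply Lemma 5.2. ∎

**Proof of part 1.** By Lemmas 7.1 and 4.1, for any full projection $p$ and any $m$, the unit of $A$ is a finite sum of diagonal projections $e_j$ with $m\cdot e_j\precsim p$. Taking a common refinement, we can arrange this for $p$ and $q$ simultaneously.

If $[p]=[q]$, then $p\oplus1_s\sim q\oplus1_s$ for some $s$. Take $m=m_0$, and use Proposition 3.1(b) to cancel the pieces of $1_s$ one at a time. This gives $p\sim q$.

Similarly, Proposition 3.1(a) shows that $U(r)\to U(r\oplus1_n)$ is a weak equivalence for every full projection $r$. Put $p'=1_n-p$. In the sequence
$$U(p)\to U(p\oplus p')\to U(p\oplus p'\oplus p)\to U(p\oplus p'\oplus p\oplus p'),$$
both composites of two consecutive maps are therefore weak equivalences. Hence so is the first map, which is $U(p)\to U_n(A)$.

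If $1-p$ and $1-q$ are full, they too are equivalent, so $q=upu^*$ for some $u\in U_n(A)$. Multiplying $u$ on the right by a suitable element of $U(p)+p'$, we may assume that $u$ is connected to $1$. Then $p$ and $q$ are homotopic. ∎

**Lemma 7.2.** *Let $b\in M_n(A)$ be a full positive contraction, and let $W\subseteq X_{n'}$. If $\tau(\chi_W)<\tau(b)$, then $\chi_W\precsim b$.*

*Proof.* By compactness of $T(A)$, choose $\eta\in(0,1)$ with $\tau(b)\ge\tau(\chi_W)+3\eta$. Take a net $Y$ and a projection $f\in\operatorname{Her}(b)$ with $f\sim\chi_Y$ and $\tau(f)\le\eta$, as in Lemma 7.1. Then $b_0=(1-f)b(1-f)$ satisfies
$$b_0\oplus\chi_Y\precsim b,\qquad\tau(b_0)\ge\tau(\chi_W)+2\eta.$$

Put $\delta=\eta/(n+1)$ and $\ell=\ell(\delta)$. By Lemma 4.1, partition $W=W_1\sqcup\dots\sqcup W_N$ with $\ell\tau(\chi_{W_j})<\eta$. Using cells that each contain at least $N$ points of $Y$, partition $Y$ into nets $Y_1,\dots,Y_N$. Put
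$$c_j=b_0\oplus\chi_{Y_1\cup\dots\cup Y_j}\in M_{n+1}(A).$$

We construct pairwise orthogonal projections $g_j\in\operatorname{Her}(c_j)$ with $g_j\sim\chi_{W_j}$. Suppose the first $j-1$ are given, with sum $g$. Put
$$b'=(1-g)c_j(1-g)\in\operatorname{Her}(c_j).$$
Then $\tau(b')\ge\tau(c_j)-\tau(g)\ge2\eta$. By (5.1), the set $Z=Z(b',\delta)$ has $\tau(\chi_Z)\ge\eta$. Also $g$ is orthogonal to $0\oplus\chi_{Y_j}$, so $Z$ contains the net $Y_j\times\{n+1\}$. Lemma 5.1 gives $\ell W_j\preceq Z$, and Lemma 5.2 gives the required $g_j\in\operatorname{Her}(b')$.

Finally, $\chi_W\sim\sum_jg_j\precsim c_N\precsim b$. ∎

**Proof of part 2.** We may assume $\|b\|\le1$. It suffices to prove $(a-\varepsilon)_+\precsim b$ for each $\varepsilon>0$. Put $a'=\min(a/\varepsilon,1)$, so that $\tau(a')\le d_\tau(a)<d_\tau(b)$. The open sets $\{\tau:\tau(b^{1/j})>\tau(a')\}$ increase with $j$ and cover the compact set $T(A)$. Replacing $b$ by the Cuntz equivalent element $b^{1/j}$ for a large $j$, we obtain $\eta\in(0,1)$ with
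$$\tau(b)>\tau(a')+3\eta.$$

The positive contraction $c=(1_n-a')\oplus1\in M_{n+1}(A)$ is full. Partition $X$ into uniformly bounded cells $Q$ with $|Q|\ge1/\eta$. Choose $W\subseteq X_{n+1}$ with
$$|W_Q|=\Big\lfloor\sum_{z\text{ over }Q}c_{zz}\Big\rfloor-1$$
for every cell. A function in $\ell^\infty(X)$ has the same trace as its cellwise average. Indeed, a permutation cycling each cell has finite order and bounded displacement, and one can average over its powers. Since the cell sizes are bounded, it follows that
$$0<\tau(c)-\tau(\chi_W)\le2\eta.$$

By Lemma 7.2, there is a projection $g\in\operatorname{Her}(c)$ with $g\sim\chi_W$. The element $(a-\varepsilon)_+\oplus0$ is orthogonal to $c$, so $(a-\varepsilon)_+\precsim1_{n+1}-g$.

Choose a net $Y\subseteq X$ with $\tau(\chi_Y)\le\eta$. The projection $\chi_Y$ is full, since $X\preceq CY$ for some integer $C$. Part 1 therefore gives
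$$(1_{n+1}-g)\oplus\chi_Y\ \sim\ (1_{n+1}-\chi_W)\oplus\chi_Y.$$
The right side is a diagonal projection of trace at most $\tau(a')+3\eta<\tau(b)$. By Lemma 7.2 it is Cuntz below $b$. Hence $(a-\varepsilon)_+\precsim b$. ∎

## 8. Proof of Theorem D

For a non-unital algebra $\mathcal R$, the groups $U_d(\mathcal R)$ and $GL_d(\mathcal R)$ consist of elements of $1+M_d(\mathcal R)$. Stability for the Roe algebra is elementary.

**Lemma 8.1.** *The map $U_1(\mathcal R)\to U_d(\mathcal R)$ is a weak equivalence.*

*Proof.* The projections $P=\bigoplus_xP_x$, with each $P_x$ of finite rank, form an approximate unit of $\mathcal R$. So a map from a cube and its boundary to $(GL_d(\mathcal R),GL_1(\mathcal R))$ can be deformed, as a map of pairs, into $1+M_d(P\mathcal RP)$ for some $P$.

Choose partial isometries $v_1=P,v_2,\dots,v_d\in\mathcal R$ of propagation zero, with source $P$ and orthogonal ranges. Put $v=\sum_{j\ge2}v_j\otimes e_{1j}$. Conjugation by $\exp(\theta(v-v^*))$, for $0\le\theta\le\pi/2$, fixes the boundary values and carries the map into $GL_1(\mathcal R)$. ∎

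The homotopy fibre of $\iota_d$ is $U_d(C_\iota)$, where $C_\iota$ is the mapping cone of $\iota$. By Theorem A, Lemma 8.1 and the five lemma, its $i$-th homotopy group is $K_{i+1}(C_\iota)$.

We use the standard identifications $A=\ell^\infty(\Gamma)\rtimes_r\Gamma$ and $\mathcal R=\ell^\infty(\Gamma,\mathcal K)\rtimes_r\Gamma$, together with two known results.

**(BC)** If $\Gamma$ coarsely embeds in Hilbert space, there is a separable unital invariant subalgebra $C(\Omega)\subseteq\ell^\infty(\Gamma)$ such that the groupoid $\Omega\rtimes\Gamma$ is a-T-menable [STY]. The assembly map $K_*^{\rm top}(\Gamma;D)\to K_*(D\rtimes_r\Gamma)$ is then an isomorphism for every separable $\Omega\rtimes\Gamma$-algebra $D$ [T, CEO1]. This extends to nonseparable $D$ by direct limits.

**(Going down)** An equivariant homomorphism of separable $\Gamma$-algebras that induces isomorphisms on $K_*(-\rtimes F)$ for all finite subgroups $F$ induces an isomorphism on $K_*^{\rm top}(\Gamma;-)$ [CEO2].

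**Proof of part 1.** For a set $I$, let $C_I$ be the mapping cone of $\ell^\infty(I)\to\ell^\infty(I,\mathcal K)$. Both algebras have $K_1=0$, and the map on $K_0$ is the inclusion $\ell^\infty(I,\mathbb Z)\subseteq\mathbb Z^I$. Hence
$$K_0(C_I)=0,\qquad K_1(C_I)=\mathbb Z^I/\ell^\infty(I,\mathbb Z).$$
The last group is torsion-free, and division with remainder shows that it is divisible. So it is a rational vector space.

We have $C_\iota=C_\Gamma\rtimes_r\Gamma$. A finite subgroup $F$ acts freely on $\Gamma$, so $C_\Gamma\rtimes F\cong M_{|F|}(C_{\Gamma/F})$ has rational K-groups.

The algebra $C_\Gamma$ is a directed union of separable subalgebras $D$, invariant under $\Gamma$ and $C(\Omega)$, such that $K_*(D\rtimes F)$ is rational for all finite $F$. To see this, start with any separable invariant subalgebra. There are only countably many finite subgroups and countably many K-classes to consider. By continuity of K-theory, we can enlarge the subalgebra separably so that all these classes become divisible by every positive integer and all the torsion classes vanish. Repeat countably many times and take the closure of the union.

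Let $\mathcal Q$ be the universal UHF algebra, with trivial action. For each such $D$, going down and (BC) apply to $D\to D\otimes\mathcal Q$. They give
$$K_*(D\rtimes_r\Gamma)\cong K_*(D\rtimes_r\Gamma)\otimes\mathbb Q.$$
Passing to the direct limit shows that $K_*(C_\iota)$ is rational. ∎

**Proof of part 2.** Let $\Gamma=\pi_1(M)$, let $\omega:\Gamma\to\{\pm1\}$ be the orientation character, and let $\Gamma_0=\ker\omega$. The skeleta of a finite model of $B\Gamma$ give a spectral sequence, natural in $D$,
$$E^2_{pq}=H_p(\Gamma;K_q(D))\ \Longrightarrow\ K^{\rm top}_{p+q}(\Gamma;D).$$

First take $D=\ell^\infty(\Gamma,\mathcal K)$. By Poincaré duality and Shapiro's lemma,
$$H_p(\Gamma;\mathbb Z^\Gamma)=H^{n-p}(\Gamma;\mathbb Z^\Gamma\otimes\mathbb Z_\omega)$$
vanishes for $p\ne n$. For $p=n$ it is infinite cyclic, generated by the function $\omega$. By (BC), $K_n(\mathcal R)=\mathbb Z$ and $K_{n+1}(\mathcal R)=0$.

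Next take $D_0=C(\Gamma/\Gamma_0)\subseteq\ell^\infty(\Gamma)$. Its spectral sequence is the Atiyah–Hirzebruch spectral sequence for the K-homology of the oriented manifold $B\Gamma_0$. This degenerates rationally, so a nonzero multiple of the fundamental class survives. The map $D_0\to\ell^\infty(\Gamma,\mathcal K)$ is an isomorphism on $E^2_{n,0}$, since both groups are generated by $\omega$. Hence the composite
$$K_n^{\rm top}(\Gamma;D_0)\to K_n(A)\to K_n(\mathcal R)=\mathbb Z$$
is nonzero.

The cokernel of $\iota_*$ is therefore finite. It embeds in $K_*(C_\iota)$, which is torsion-free by part 1. Thus $\iota_*$ is surjective, and $V_j\cong K_j(C_\iota)$ is rational.

Choose $x\in K_n(A)$ mapping to a generator. Multiplication by $x$ gives a map of K-theory spectra $\Sigma^nKU\to\mathbf K(A)$, whose composite with $\mathbf K(A)\to\mathbf K(\mathcal R)$ is an equivalence. So the latter map has a section, and
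$$\mathbf K(A)\simeq\Sigma^nKU\vee\mathbf K(C_\iota).$$
The last spectrum has rational homotopy groups, so it is a sum of Eilenberg–MacLane spectra. Apply $\Omega^{\infty+1}$, which sends $\mathbf K(-)$ to $U_\infty(-)$. Theorem A and Lemma 8.1 then give the section and the decomposition for every $d$. ∎

**Proof of part 3.** Let $\Gamma$ be freely generated by $g,h$. For $j\ge1$, let $\chi_j$ be the characteristic function of the set of reduced words beginning with $h^jg$. Exactly one edge of the Cayley tree leaves this set, namely the edge from $h^jg$ to $h^j$. So $\chi_j$ commutes with $\mathcal R$ modulo compact operators, and
$$\operatorname{ind}_j(u)=\operatorname{index}(\chi_ju\chi_j)$$
is a locally constant function on $GL_d(\mathcal R)$.

Every component of $GL_d(A)$ contains an element $u$ of finite propagation, say $R$. Both off-diagonal corners of $u$ with respect to $\chi_j$ have rank at most $d|B(1,R)|$. Since $u$ is invertible, the same number bounds the dimensions of the kernel and cokernel of $\chi_ju\chi_j$. So the sequence $(\operatorname{ind}_j)_{j\ge1}$ is bounded on each component in the image of $\pi_0(\iota_d)$.

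Now choose subspaces $H_j\subseteq H$ of dimension $j$. Define a unitary $v$ by
$$v(\delta_{h^jg^i}\otimes\xi)=\delta_{h^jg^{i+1}}\otimes\xi\qquad(j\ge1,\ i\in\mathbb Z,\ \xi\in H_j),$$
and let it be the identity on the orthogonal complement of these vectors. Then $v-1$ has propagation one and finite rank entries, so $v\in U_1(\mathcal R)\subseteq U_d(\mathcal R)$. But $\operatorname{ind}_j(v)=-j$ is unbounded. Hence $\pi_0(\iota_d)$ is not surjective, and $\iota_d$ has no homotopy section. ∎
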